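\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lea}{\lessapprox}

\title{A prime and a $P_3$ by switching without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Matom\"aki and Zuniga-Alterman states that
$|\lambda_0+\lambda_1p+\lambda_2P_3|<p^{-0.09}$ has infinitely many solutions
whenever $\lambda_1/\lambda_2$ is negative and irrational. We give a proof that
needs neither a weighted sieve nor a computer. The sieve argument reduces to
one inequality for a single integral, which we check by hand. The arithmetic
information is derived in full from one count of lattice points. It includes a
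Type II estimate that raises the level of distribution from $0.243\ldots$ to
$0.28$ for the moduli occurring in the linear sieve.
\end{abstract}

\maketitle

\section{Introduction}

Given a finitely supported sequence $\cA\colon\mathbb N\to\mathbb R_{\ge0}$,
the linear sieve estimates
\[
S(\cA,z):=\sum_{(n,P(z))=1}\cA(n),\qquad P(z):=\prod_{p<z}p.
\]
If $\cA$ has a low level of distribution, then $z$ has to be small, and the
surviving integers may have many prime factors. There are two standard
remedies. One is to attach weights that penalize the unwanted $n$. The other,
due to Chen~\cite{Chen}, is available when $n$ is tied to a prime $p$: the
contribution of the unwanted $n$ is bounded by sieving for $p$ instead.

Vaughan~\cite{Vaughan} combined the two in order to solve the inequality
\begin{equation}\label{eq:main}
|\lambda_0+\lambda_1p+\lambda_2n|<p^{-\rho},
\end{equation}
for a small $\rho>0$, with $n$ having at most four prime factors.
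Harman~\cite{Harman} obtained three prime factors with $\rho=1/300$, and
Yang~\cite{Yang} reached $\rho=1/131$. Our purpose is to give a simpler proof
of the following result of Matom\"aki and
Zuniga-Alterman~\cite[Theorem 1.1]{MZ}.

\begin{thm}\label{th:main}
Suppose that $\lambda_0,\lambda_1,\lambda_2$ are real, that $\lambda_2\ne0$,
and that $\lambda_1/\lambda_2$ is a negative irrational number. Put
$\rho=0.09$. Then \eqref{eq:main} holds for infinitely many pairs $(p,n)$ in
which $p$ is prime and $n\in\mathbb N$ has at most three prime factors, counted
with multiplicity.
\end{thm}

The proof in~\cite{MZ} takes its arithmetic information
from~\cite[Lemmas 9 and 10]{Harman}. The original problem then has level of
distribution $1/3-\rho$, and the switched problem has level
\begin{equation}\label{eq:theta}
\theta(\alpha):=\frac{1-\alpha}{2}-\rho,
\end{equation}
where $x^\alpha$ is the size of the least prime factor of $n\asymp x$. This is
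combined with Kuhn's weights, a separate estimate for numbers that are not
square-free, and computer evaluation of integrals involving the linear sieve
functions beyond their elementary ranges.

We use the plainest form of switching: we sieve $n$ up to $x^{1/10}$ and
subtract all survivors with four or more prime factors. This scheme is not
new. It is the case of trivial weights in~\cite[Section 6.2]{MZ}, where it
gives $\rho=1/16$. It reaches $\rho=0.09$ here because we show that the
original problem has level $0.28$ for the moduli that the linear sieve actually
uses. The weights, the square-free reduction and the machine computations then
all disappear.

The price is one additional bilinear estimate, Lemma~\ref{le:II2}, which we
have not found in the literature. Its proof uses only the Cauchy--Schwarz
inequality, Fourier series and a count of lattice points. The same count gives
short proofs of Lemmas~\ref{le:I} and~\ref{le:II1}, which are versions of
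Harman's Type I and Type II estimates. Thus no result of~\cite{Harman}
or~\cite{MZ} is assumed; see also Remark~\ref{re:range}. Two further ideas are
borrowed. The factorization of the moduli in the linear sieve is due to
Iwaniec~\cite{IwaniecError}, and keeping one factor of the modulus outside the
square in the Cauchy--Schwarz inequality is familiar from the dispersion
method, as in~\cite{BFI}.

Section~\ref{se:aux} lists the standard tools that we quote. In
Section~\ref{se:setup} we reduce the theorem to comparing two sums $\Sigma_1$
and $\Sigma_2$, and Section~\ref{se:lod} contains the Type I and Type II
estimates. We bound the two sums in Sections~\ref{se:lower} and~\ref{se:upper},
and compare the bounds in Section~\ref{se:proof}.

\section{Notation and auxiliary results}\label{se:aux}

The letter $p$ always denotes a prime, and $\Omega(n)$ counts the prime factors
of $n$ with multiplicity. We write $\|t\|$ for the distance from $t$ to $\Z$,
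and put $e(t)=e^{2\pi it}$ and $\widehat\psi(\xi)=\int\psi(t)e(-\xi t)\,dt$. The
notation $n\sim N$ means $N<n\le2N$, where $N\ge1/2$.

The parameter $x$ tends to infinity, and $\eta>0$ is small and fixed. Implied
constants may depend on $\eta$ and the $\lambda_i$. We write $X\lea Y$ if
$X\ll_\varepsilon x^\varepsilon Y$ for every $\varepsilon>0$. We often use,
without comment, that a nonzero integer of size $x^{O(1)}$ has $\lea1$
divisors.

\subsection{Sums over primes}
Besides the prime number theorem, we need Heath-Brown's identity~\cite{HB}: for
$\ell\le2x$,
\begin{equation}\label{eq:HB}
\Lambda(\ell)=\sum_{j=1}^3(-1)^{j-1}\binom3j
\sum_{\substack{n_1\cdots n_{2j}=\ell\\ n_1,\dots,n_j\le(2x)^{1/3}}}
\mu(n_1)\cdots\mu(n_j)\log n_{2j}.
\end{equation}

\subsection{Sums over rough numbers}
Buchstab's function $\omega$ is the continuous function with $t\omega(t)=1$ on
$[1,2]$ and $(t\omega(t))'=\omega(t-1)$ for $t>2$. For $t\ge2$ put
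\[
h(t):=\frac{1+\log(t-1)}{t},\qquad g(t):=\omega(t)-h(t).
\]
Note that $\omega=h$ on $[2,3]$.

\begin{lem}\label{le:rough}
Let $y=z^t$. As $z\to\infty$ we have, uniformly for $5/2\le t\le10$,
\[
\#\{m\le y\colon(m,P(z))=1,\ \Omega(m)\ge3\}=(g(t)+o(1))\frac{y}{\log z}.
\]
In particular, $g(t)\ge0$ in this range.
\end{lem}

\begin{proof}
Without the condition on $\Omega(m)$, the count is $(\omega(t)+o(1))y/\log z$
by Buchstab's theorem~\cite[Section 1.4]{HarmanBook}. By the prime number
theorem, those $m$ with $\Omega(m)\le2$ contribute
\[
\Bigl(1+\int_{1/t}^{1/2}\frac{d\alpha}{\alpha(1-\alpha)}+o(1)\Bigr)
\frac{y}{\log y}=(h(t)+o(1))\frac{y}{\log z}.\qedhere
\]
\end{proof}

\subsection{The linear sieve}

\begin{lem}\label{le:sieve}
Let $X\ge0$ and $r_d:=\sum_{d\mid n}\cA(n)-X/d$. Suppose that $D=z^s=D_1D_2$,
where $2\le s\le3$ and $D_1,D_2\ge1$. Then, as $D\to\infty$,
\begin{align*}
S(\cA,z)&\le\frac{2+o(1)}{\log D}X+\sum_{d\le D}|r_d|,\\
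S(\cA,z)&\ge\frac{2\log(s-1)+o(1)}{\log D}X
-\sum_{d_1\le D_1}\sum_{d_2\le D_2}|r_{d_1d_2}|.
\end{align*}
\end{lem}

\begin{proof}
The Rosser--Iwaniec sieve (see~\cite{IwaniecRosser}
or~\cite[Chapters 11--12]{Opera}) and Mertens' theorem give these bounds,
except that the remainder in the lower bound is the sum of $|r_d|$ over
\[
d=p_1\cdots p_k,\qquad z>p_1>\dots>p_k,\qquad
p_1\cdots p_{j-1}p_j^3<D\ \text{ for all even }j\le k.
\]
For such $d$ we have $p_1\cdots p_{j-1}p_j^2\le D$ for every $j\le k$. Hence,
if $p_1\cdots p_{j-1}=d_1d_2$ with $d_i\le D_i$, then $d_1p_j\le D_1$ or
$d_2p_j\le D_2$. By induction, $d$ has a factorization of the required kind.
\end{proof}

\section{Set-up}\label{se:setup}

Put $\lambda=-\lambda_1/\lambda_2>0$ and $\beta=-\lambda_0/\lambda_2$. Let
$a/q$ be a reduced fraction with $|\lambda-a/q|\le q^{-2}$, and define $x$ and
$\delta$ by
\[
\delta=\frac{x^{-\rho}}{2|\lambda_2|},\qquad \frac{x}{\delta}=q^2.
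\]
Since $\lambda$ is irrational, we may let $q$, and with it $x$, tend to
infinity. If $p\sim x$ and $|\lambda p+\beta-n|\le\delta$, then
\eqref{eq:main} holds.

Fix an even smooth function $\psi\ge0$, supported in $[-1,1]$, with
$\int\psi=1$. Let $z=x^{1/10}$ and
\[
\cA(n):=\sum_{p\sim x}\psi\Bigl(\frac{\lambda p+\beta-n}{\delta}\Bigr)\log p,
\qquad \Sigma_1:=S(\cA,z),\qquad
\Sigma_2:=\sum_{\substack{(n,P(z))=1\\ \Omega(n)\ge4}}\cA(n).
\]
It suffices to show that $\Sigma_1>\Sigma_2$ when $q$ is large. Our bounds for
both sums have order $\delta x/\log x$, so we call a quantity
\emph{negligible} if it is $O(\delta x^{1-c})$ for some fixed $c>0$. The
remainders in the sieve are sums of
\[
\Delta(\ell,d):=\sum_{k\in\Z}
\psi\Bigl(\frac{\lambda\ell+\beta-dk}{\delta}\Bigr)-\frac{\delta}{d}.
\]

The choice $x/\delta=q^2$ is familiar from work on $\alpha p$ modulo one, such
as~\cite{HBJ}. It enters only through the following count.

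\begin{lem}\label{le:count}
For every $y>0$, the number of $(r,s)\in\Z^2\setminus\{(0,0)\}$ with
$|r|\le yx$ and $|\lambda r-s|\le y\delta$ is $O(y^2\delta x)$.
\end{lem}

\begin{proof}
Let $B=yq\delta$, so that $B^2=y^2\delta x$. Then $|r|\le Bq$ and
$|ar-qs|\le q|\lambda r-s|+|r|/q\le2B$. The value of $ar-qs$ determines $r$
modulo $q$, so there are at most $(4B+1)(2B+1)$ pairs. This suffices if
$B\ge1/2$. If $B<1/2$, then $ar=qs$ and $|r|<q$, which forces $r=s=0$.
\end{proof}

Exchanging $r$ and $s$, we see that Lemma~\ref{le:count} remains true after the
substitution
\begin{equation}\label{eq:switch}
(\lambda,\beta,\delta)\longmapsto(1/\lambda,\,-\beta/\lambda,\,\delta/\lambda).
\end{equation}
The next section relies only on that lemma and on $\delta\asymp x^{-\rho}$, so
its results also hold after this substitution.

\section{Type I and Type II estimates}\label{se:lod}

Throughout this section $MN\asymp x$. Note that if
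$(r,s)\in\Z^2\setminus\{(0,0)\}$ and $\lambda r-s\ll\delta$, then both $r$ and
$s$ are nonzero.

\subsection{Type I sums}
For $m\sim M$ and $d\in\mathbb N$, let $1/\Xi(m,d)$ be the length of a shortest
nonzero vector in the lattice
\[
\Bigl\{\Bigl(\frac nN,\frac{\lambda mn-dk}{\delta}\Bigr)\colon n,k\in\Z\Bigr\},
\]
which has determinant $d/(\delta N)$. In coordinates with respect to a reduced
basis, a rectangle with bounded sides becomes a parallelogram of diameter
$O(\Xi(m,d))$. Comparing the number of its integer points with its area gives
\begin{equation}\label{eq:box}
\#\{(n,k)\colon n\in I,\ \lambda mn-dk\in J\}=\frac{|I||J|}{d}+O(1+\Xi(m,d))
\end{equation}
for all intervals $I$ and $J$ of lengths $|I|\ll N$ and $|J|\ll\delta$.

If $\Xi(m,d)\ge W\ge1$, then a shortest vector gives a pair $(r,s)=(mn,dk)$
counted by Lemma~\ref{le:count} with $y\asymp1/W$. So this happens for
$\lea\delta x/W^2$ pairs $(m,d)$. Summing dyadically, we obtain
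\begin{equation}\label{eq:tail}
\sum_{\substack{m\sim M,\ d\ge1\\ \Xi(m,d)\ge W}}\Xi(m,d)\lea\frac{\delta x}{W}
\qquad(W\ge1).
\end{equation}

\begin{lem}\label{le:I}
If $MD\ll\delta x^{1-\eta}$, then
\[
\sum_{d\le D}\sum_{m\sim M}\max_I\Bigl|\sum_{n\in I}\Delta(mn,d)\Bigr|
\]
is negligible, where $I$ runs over the subintervals of $(N,2N]$.
\end{lem}

\begin{proof}
Write $\psi(t)=\int_{-1}^1\psi'(v)\mathbf 1_{v<t\le1}\,dv$ and apply
\eqref{eq:box}. As $\int_{-1}^1\psi'(v)(1-v)\,dv=1$, the sum over $n$ is
$O(1+\Xi(m,d))$. By \eqref{eq:tail} the total is $\lea WMD+\delta x/W$, and we
take $W=x^{\eta/2}$.
\end{proof}

\subsection{Type II sums}
Let $|a_m|,|b_n|\le1$. For real $v>0$ define the $1$-periodic function
\[
F_v(\xi):=\sum_{n\sim N}b_n\Bigl(\sum_{k\in\Z}
\psi\Bigl(\frac{v(n\xi-k)+\beta}{\delta}\Bigr)-\frac{\delta}{v}\Bigr).
\]
The sums to be estimated are
\[
E(d):=\sum_{m\sim M}\sum_{n\sim N}a_mb_n\Delta(mn,d)
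=\sum_{m\sim M}a_mF_d\Bigl(\frac{\lambda m}{d}\Bigr).
\]
By Poisson summation, $F_v$ has mean zero and its other Fourier coefficients
are
\[
\widehat F_v(s)=\frac{\delta}{v}\sum_{\substack{jn=s\\ n\sim N}}
b_n\widehat\psi\Bigl(\frac{\delta j}{v}\Bigr)e\Bigl(\frac{\beta j}{v}\Bigr).
\]
Hence, for $v\asymp D$ with $1/2\le D\le x$, and $R:=DN/\delta$, we have
\begin{equation}\label{eq:Fourier}
F_v(\xi)=\sum_{0<|s|\le x^\varepsilon R}\widehat F_v(s)e(s\xi)+O(x^{-100}),
\qquad \widehat F_v(s)\lea\frac{\delta}{D}.
\end{equation}

Fix a Schwartz function $\phi\ge0$ such that $\phi\ge1$ on $[1,2]$ and
$\widehat\phi$ is supported in $[-1,1]$. Again by Poisson summation,
\begin{equation}\label{eq:phi}
\sum_{m\in\Z}\phi(m/M)e(m\xi)\ll M\,\mathbf 1_{\|\xi\|\le1/M}.
\end{equation}
The next lemma counts the frequencies that survive this summation.

\begin{lem}\label{le:freq}
Let $1\le K\le x$ and $L\ll\delta M$. The number of integer pairs $(r,\nu)$
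with
\[
0<|r|\le KLN/\delta,\qquad 1\le\nu\le L,\qquad \|\lambda r/\nu\|\le1/M
\]
is $\lea K^2L^2N/(\delta M)$, and each $r$ occurs in $\lea1$ of them.
\end{lem}

\begin{proof}
Some multiple $s$ of $\nu$ satisfies $|\lambda r-s|\le L/M\ll\delta$. This $s$
is nonzero and is determined by $r$, which proves the second claim. The first
then follows from Lemma~\ref{le:count} with $y\asymp KL/(\delta M)$.
\end{proof}

\begin{lem}\label{le:II1}
If $N\gg x^\eta/\delta$ and $D\ll\delta M^{1/2}x^{-\eta}$, then
$T:=\sum_{d\sim D}|E(d)|$ is negligible.
\end{lem}

\begin{proof}
Write $|E(d)|=c_dE(d)$ with $|c_d|=1$. By the Cauchy--Schwarz inequality,
\eqref{eq:Fourier} and \eqref{eq:phi},
\[
T^2\ll M\sum_m\phi\Bigl(\frac mM\Bigr)
\Bigl|\sum_{d\sim D}c_dF_d\Bigl(\frac{\lambda m}{d}\Bigr)\Bigr|^2
\lea\frac{M^2\delta^2}{D^2}Q,
\]
where $Q$ counts the solutions of $\|\lambda(s/d-s'/d')\|\le1/M$ with
$d,d'\sim D$ and $0<|s|,|s'|\le x^\varepsilon R$.

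There are $\lea RD$ solutions with $sd'=s'd$. For the others write
$s/d-s'/d'=r/\nu$ with $\nu=\operatorname{lcm}(d,d')$. Consider those with
$\nu\sim L$, where $L\ll D^2\ll\delta M$. Then $0<|r|\lea LN/\delta$, so by
Lemma~\ref{le:freq} there are $\lea L^2N/(\delta M)$ choices of $(r,d,d')$.
Each of them determines $s$ modulo $\nu/d'$, which leaves $\lea RD/L$ choices
of $(s,s')$. Therefore $Q\lea RD(1+D^2N/(\delta M))$ and
\[
T^2\lea(\delta x)^2\Bigl(\frac1{\delta N}+\frac{D^2}{\delta^2M}\Bigr)
\ll(\delta x)^2x^{-\eta}.\qedhere
\]
\end{proof}

\begin{rem}\label{re:range}
The lower bound on $N$ cannot be dropped. Suppose that
$2\le N\le x^{-\eta}/\delta$. Let $b_n$ be the indicator of the primes, and let
$a_m$ be the indicator of those $m$ for which $\|\lambda mn+\beta\|\le\delta$
for some $n\sim N$. There are only $\lea\delta x$ such $m$, so
Lemma~\ref{le:I}, with $m$ and $n$ exchanged, gives $E(1)\gg\delta x/\log x$.
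In~\cite[Section 6]{MZ} the level \eqref{eq:theta} is used down to
$\alpha=1/23$, and for $\alpha<\rho$ this appears to need an argument beyond
the bilinear shape of the sequence. We shall only meet $\alpha\ge1/10>\rho$.
\end{rem}

\subsection{Type II sums with a factored modulus}
When $N=x^{1/3}$, Lemma~\ref{le:II1} stops at level $1/3-\rho$. To go further
we bound the off-diagonal Fourier coefficients by Parseval's identity, instead
of one at a time. This is efficient once the large values of $F_v$ have been
removed and many moduli have been made to share the same function $F_v$.

\begin{lem}\label{le:II2}
Suppose that
\[
D_1\ll\delta Nx^{-\eta}\qquad\text{and}\qquad
D_2\Bigl(N+\frac{D_1D_2}{\delta}\Bigr)\ll\delta x^{1/2-\eta}.
\]
Then $T:=\sum_{d_1\sim D_1}\sum_{d_2\sim D_2}|E(d_1d_2)|$ is negligible.
\end{lem}

\begin{proof}
Write $|E(d)|=c_dE(d)$ with $|c_d|=1$, and put
\[
D=D_1D_2,\qquad K=x^{\eta/4},\qquad A=\frac{\delta N}{D},\qquad
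Z=AD_2,\qquad V=K(1+A).
\]
Then $MD_1Z=MDA\asymp\delta x$ and $Z\gg K^4$. Below, $d_1\sim D_1$ and
$d_2,d_2'\sim D_2$.

\smallskip
\emph{Step 1: rounding and truncation.}
Round each $d_1$ to a point $w=w(d_1)$ of a grid of $O(K/\delta)$ points in
$[D_1,2D_1]$, so that $|w-d_1|\le\delta D_1/K$. For $|\tau|\le1$ let
\[
u=u(m,d_1,\tau):=\frac{\lambda m}{d_1}+\frac{\tau\delta}{KND_1}.
\]
Let $m\sim M$, $d=d_1d_2$ and $t=\lambda mn-dk$. The arguments of $\psi$ in
$F_d(\lambda m/d)$ and in $F_{wd_2}(u/d_2)$ are respectively
\[
\frac{t+\beta}{\delta}\qquad\text{and}\qquad
\frac{tw/d_1+\beta}{\delta}+O\Bigl(\frac1K\Bigr).
\]
If either lies in $[-1,1]$, then $t\ll1$ and they differ by $O(1/K)$. Let
$\cN(m,d)$ be the number of $(n,k)$ with $n\sim N$ and $|t+\beta|\le2\delta$.
It follows, using \eqref{eq:box} in the second line, that
\begin{gather}
F_d(\lambda m/d)-F_{wd_2}(u/d_2)\ll(\cN(m,d)+A)/K,\label{eq:round}\\
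F_{wd_2}(u/d_2)\ll\cN(m,d)+A\ll1+A+\Xi(m,d).\label{eq:size}
\end{gather}
As $m$ and $d$ vary, the differences between the pairs $(mn,dk)$ arising in
$\cN(m,d)$ are counted by Lemma~\ref{le:count} with $y\ll1$. So there are
$O(\delta x)$ such pairs, and the sum of \eqref{eq:round} over $m,d_1,d_2$ is
$\lea\delta x/K$.

Next let $F_v^\flat:=F_v\mathbf 1_{|F_v|\le V}$. If $|F_{wd_2}(u/d_2)|>V$, then
\eqref{eq:size} gives $\Xi(m,d)\gg|F_{wd_2}(u/d_2)|>K$. By \eqref{eq:tail},
these terms also contribute $\lea\delta x/K$. Averaging over $\tau$, we
conclude that $T-T'\lea\delta x/K$, where
\begin{gather*}
T':=\sum_{d_1}\sum_{m\sim M}a_m\int\psi(\tau)G_{d_1}(u(m,d_1,\tau))\,d\tau,\\
G_{d_1}(u):=\sum_{d_2}c_{d_1d_2}F^\flat_{w(d_1)d_2}(u/d_2).
\end{gather*}

\smallskip
\emph{Step 2: mean values.}
Here $u$ is a real variable, and $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken with
respect to the mean over a period. Put $U_w(u):=\sum_{d_2}|F_{wd_2}(u/d_2)|$.
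We claim that
\begin{equation}\label{eq:norms}
\|U_w\|_2\lea Z\qquad\text{and}\qquad\|G_{d_1}\|_2^2\lea Z^2/K.
\end{equation}
The equation $sd_2'=s'd_2$ has $\lea RD_2$ solutions with
$0<|s|\le x^\varepsilon R$. So \eqref{eq:Fourier} gives, for any
$|\gamma_{d_2}|\le1$,
\begin{equation}\label{eq:L2}
\|F_{wd_2}\|_2^2\lea A,\qquad
\Bigl\|\sum_{d_2}\gamma_{d_2}F_{wd_2}(u/d_2)\Bigr\|_2^2\lea Z.
\end{equation}
Let $F_v^*$ be the function $F_v$ formed with $b_n=1$, and let
$U_w^*(u):=\sum_{d_2}F^*_{wd_2}(u/d_2)$. Since $\psi\ge0$, we have
$U_w\le U_w^*+O(Z)$. Also $\|U_w^*\|_2\lea Z^{1/2}$ by \eqref{eq:L2}, and the
first claim follows. From $|F_v-F_v^\flat|\le|F_v|^2/V$ and \eqref{eq:L2} we get
\[
\|G_{d_1}\|_1\lea Z^{1/2}+D_2A/V\ll Z/K.
\]
As $|G_{d_1}|\le U_w\le U_w^*+O(Z)$, this yields the second claim:
\[
\|G_{d_1}\|_2^2\ll Z\|G_{d_1}\|_1+\|U_w\|_2\|U_w^*\|_2
\lea Z^2/K+Z^{3/2}\ll Z^2/K.
\]

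\smallskip
\emph{Step 3: the dispersion.}
By the Cauchy--Schwarz inequality,
\[
|T'|^2\ll MD_1\sum_{d_1}\sum_{m\in\Z}\phi\Bigl(\frac mM\Bigr)
\int\psi(\tau)|G_{d_1}(u(m,d_1,\tau))|^2\,d\tau.
\]
Open the square and use the Fourier expansions, valid in $L^2$,
\[
F^\flat_{wd_2}\Bigl(\frac u{d_2}\Bigr)
\overline{F^\flat_{wd_2'}\Bigl(\frac u{d_2'}\Bigr)}
=\sum_{r\in\Z}C(r;w,d_2,d_2')\,e\Bigl(\frac{ru}{d_2d_2'}\Bigr).
\]
Integration over $\tau$ multiplies the $r$th term by
$\widehat\psi(r\delta/(KND_1d_2d_2'))$. The series then converges absolutely,
and may be cut off at $|r|\le x^\varepsilon KLN/\delta$, where
$L:=8D_1D_2^2$, with an error $O(x^{-100})$. The coefficients with $r=0$, summed
over $d_2$ and $d_2'$, give $\|G_{d_1}\|_2^2$. Hence, by \eqref{eq:phi} and
\eqref{eq:norms},
\begin{equation}\label{eq:disp}
|T'|^2\lea M^2D_1\Bigl(\frac{D_1Z^2}{K}
+\sum_{\mathcal R}|C(r;w(d_1),d_2,d_2')|\Bigr),
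\end{equation}
where $\mathcal R$ is the set of $(r,d_1,d_2,d_2')$ with
$0<|r|\le x^\varepsilon KLN/\delta$ and $\|\lambda r/(d_1d_2d_2')\|\le1/M$.

The second hypothesis gives $L\ll\delta^2x^{1/2}$ and $M\gg x^{1/2}$, so
Lemma~\ref{le:freq} applies with $\nu=d_1d_2d_2'$. It shows that
$\#\mathcal R\lea K^2L^2N/(\delta M)$, and that each $r$ occurs $\lea1$ times in
$\mathcal R$. By the latter fact, Parseval's identity, the bound
$|F_v^\flat|^2\le V|F_v|$ and \eqref{eq:norms},
\begin{align*}
\sum_{\mathcal R}|C(r;w(d_1),d_2,d_2')|^2
&\lea\sum_w\sum_{d_2,d_2'}\sum_{r\in\Z}|C(r;w,d_2,d_2')|^2\\
&\le V^2\sum_w\|U_w\|_2^2\lea\frac{KV^2Z^2}{\delta},
\end{align*}
where $w$ runs over the grid. By the Cauchy--Schwarz inequality, the sum over
$\mathcal R$ in \eqref{eq:disp} is therefore
$\lea K^{3/2}LVZN/(\delta x^{1/2})$. Since $D_2VN/Z=K(N+D/\delta)$, we arrive at
\[
|T'|^2\lea(MD_1Z)^2\Bigl(\frac1K
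+K^{5/2}\,\frac{D_2(N+D/\delta)}{\delta x^{1/2}}\Bigr)
\ll\frac{(\delta x)^2}{K}.\qedhere
\]
\end{proof}

\begin{rem}\label{re:flex}
Lemmas~\ref{le:II1} and~\ref{le:II2} save a power of $x$. By dyadic splitting
they therefore extend to coefficients $a_m,b_n\lea1$ supported on $m\asymp M$
and $n\asymp N$, and to the ranges $d\le D$ and $d_i\le D_i$. We may also
restrict $mn$ to an interval. Indeed, Perron's formula removes this condition
at the cost of a factor $O(\log x)$ and a negligible error, replacing $a_m$ and
$b_n$ by $a_mm^{it}$ and $b_nn^{it}$; see~\cite[Section 3.2]{HarmanBook}.
\end{rem}

\section{Lower bounding $\Sigma_1$}\label{se:lower}

We apply Lemma~\ref{le:sieve} to $\cA$ with
\[
X=\delta\sum_{p\sim x}\log p,\qquad D_1=x^{0.242},\qquad D_2=x^{0.038},
\]
so that $D=x^{0.28}$, $s=2.8$ and $r_d=\sum_{p\sim x}\Delta(p,d)\log p$.

\begin{lem}\label{le:primes}
The sum $\sum_{d_1\le D_1}\sum_{d_2\le D_2}|r_{d_1d_2}|$ is negligible.
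\end{lem}

\begin{proof}
For each $\ell\sim x$ we have $\sum_{d\le x}|\Delta(\ell,d)|\lea1$, so we may
replace $r_d$ by $\sum_{\ell\sim x}\Lambda(\ell)\Delta(\ell,d)$. Insert
\eqref{eq:HB} and split the variables dyadically. This produces
$(\log x)^{O(1)}$ sums in which $n_i\asymp x^{\sigma_i}$, with $\sigma_i\ge0$
and $\sum\sigma_i=1$. We claim that at least one of the following holds.
\begin{enumerate}
\item[(i)] Some $\sigma_i$ exceeds $2/5$.
\item[(ii)] Some subsum $\sigma$ of the $\sigma_i$ lies in $[1/10,1/4]$.
\item[(iii)] Some subsum $\sigma$ of the $\sigma_i$ lies in $[1/3,2/5]$.
\end{enumerate}
Suppose not. Then each $\sigma_i$ is either below $1/10$ or in $(1/4,1/3)$.
Those of the first kind have total $\kappa<1/10$, since otherwise a partial sum
would lie in $[1/10,1/5)$. So there are exactly three of the second kind. The
least of these, added to $\kappa$, exceeds $1-2/3$ and is at most
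$(1-\kappa)/3+\kappa<2/5$. This gives (iii), a contradiction.

Take $\eta=0.001$. In case (i) the variable $n_i$ has coefficient $1$ or
$\log n_i$. After partial summation Lemma~\ref{le:I} applies, because
$MD\ll x^{0.88}$ and $\delta x\asymp x^{0.91}$.

In the other cases we group the variables so that $N=x^\sigma$ and use
Remark~\ref{re:flex}. In case (ii) Lemma~\ref{le:II1} applies, because
$\delta N\gg x^{0.01}$ and $\delta M^{1/2}\gg x^{0.285}$.

In case (iii) we use Lemma~\ref{le:II2}, noting that
$\delta x^{1/2-\eta}\asymp x^{0.409}$ and $D/\delta\asymp x^{0.37}$. If
$\sigma\le0.371$, its hypotheses hold since
\[
0.242\le\sigma-\rho-\eta\qquad\text{and}\qquad0.038+0.371\le0.409.
\]
If $\sigma>0.371$, we factor each modulus trivially as $d\cdot1$. The
hypotheses then hold since $0.28\le\sigma-\rho-\eta$ and $\sigma\le0.4$.
\end{proof}

By the prime number theorem, Lemmas~\ref{le:sieve} and~\ref{le:primes} give
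\begin{equation}\label{eq:S1}
\Sigma_1\ge\Bigl(\frac{\log1.8}{0.28}+o(1)\Bigr)\frac{2\delta x}{\log x}.
\end{equation}

\section{Upper bounding $\Sigma_2$}\label{se:upper}

Every $n$ contributing to $\Sigma_2$ lies in
$J:=(\lambda x+\beta-1,\,2\lambda x+\beta+1]$. Its least prime factor $p_1$
lies in $[Y,2Y)$ for some $Y=2^jz\ll x^{1/4}$ with $j\ge0$. Write $Y=x^\alpha$,
so that $1/10\le\alpha\le1/4+o(1)$, and put
\[
\cB_Y(\ell):=\sum_{Y\le p_1<2Y}\
\sum_{\substack{p_1m\in J\\ (m,P(Y))=1,\ \Omega(m)\ge3}}
\psi\Bigl(\frac{\lambda\ell+\beta-p_1m}{\delta}\Bigr).
\]
With $\theta$ as in \eqref{eq:theta}, let $D_Y:=x^{\theta(\alpha)-\eta}$. Then
\[
\Sigma_2\le\log(2x)\sum_Y\sum_{p\sim x}\cB_Y(p)
\le\log(2x)\sum_YS(\cB_Y,D_Y^{1/2}).
\]

Let $X_Y$ be $\delta/\lambda$ times the number of pairs $(p_1,m)$ in the
definition of $\cB_Y$. By Lemma~\ref{le:rough} and the prime number theorem,
uniformly in $Y$,
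\[
X_Y=\frac{\delta}{\lambda}\sum_{Y\le p_1<2Y}
\frac{(g(1/\alpha-1)+o(1))\lambda x}{p_1\log Y}
=(g(1/\alpha-1)+o(1))\frac{\delta x\log2}{(\alpha\log x)^2}.
\]
Since $\psi$ is even, the remainder $\sum_{d\mid\ell}\cB_Y(\ell)-X_Y/d$ is the
sum over the same pairs of $\Delta(p_1m,d)$, with $\Delta$ formed after the
substitution \eqref{eq:switch}. By Lemma~\ref{le:II1} with $N=Y$ and
Remark~\ref{re:flex}, the absolute values of these remainders have a negligible
sum over $d\le D_Y$.

We now apply the upper bound of Lemma~\ref{le:sieve} and sum over $Y$. The
values of $\alpha$ are spaced by $\log2/\log x$, so the main terms form a
Riemann sum, and
\[
\Sigma_2\le\Bigl(\int_{1/10}^{1/4}
\frac{g(1/\alpha-1)}{\alpha^2(\theta(\alpha)-\eta)}\,d\alpha+o(1)\Bigr)
\frac{2\delta x}{\log x}.
\]
Here $\eta$ may be arbitrarily small. Substituting $t=1/\alpha-1$, we obtain
\begin{equation}\label{eq:S2}
\Sigma_2\le(\mathcal I+o(1))\frac{2\delta x}{\log x},\qquad
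\mathcal I:=\int_3^9\frac{100(t+1)}{41t-9}\,g(t)\,dt.
\end{equation}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

We have $(\log1.8)/0.28>2.099$. By \eqref{eq:S1} and \eqref{eq:S2}, it
therefore remains to show that $\mathcal I<2.099$.

The function $h$ has the primitive
\[
H(t)=\log t+\frac{(\log t)^2}{2}+\sum_{j\ge1}\frac1{j^2t^j}.
\]
To within $10^{-5}$, its values at $2$, $3$ and $9$ are $1.51561$, $2.06830$ and
$4.72548$. Also $h(t)/t$ has the primitive $\log(1-1/t)-h(t)$. Thus
\begin{equation}\label{eq:h}
\int_2^3h(t)\,dt<0.5528,\qquad\int_3^9h(t)\,dt>2.657,\qquad
\int_3^9\frac{h(t)}{t}\,dt=\frac29+\log\frac43.
\end{equation}

Next we check that
\begin{equation}\label{eq:omega}
\omega(t)\le0.5644\quad(3\le t\le4),\qquad\omega(t)\le0.5621\quad(t\ge4).
\end{equation}
Let $c=\omega(3)=(1+\log2)/3=0.56438\ldots$. For $3\le t\le4$ we have
\[
t(\omega(t)-c)=\int_2^{t-1}(h(v)-c)\,dv.
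\]
The function $v(h(v)-c)$ is concave, negative at $2$ and zero at $3$, so the
integrand is first negative and then nonnegative. The integral is negative for
$t=4$ by \eqref{eq:h}, and hence it is never positive. This proves the first
bound. As $4\omega(4)=3c+\int_2^3h<2.246$, it follows that for $4\le t\le5$
\[
\omega(t)\le\frac{2.246+0.5644(t-4)}{t}<0.5621.
\]
By $(t\omega(t))'=\omega(t-1)$, this bound passes from each unit interval to
the next, and \eqref{eq:omega} is proved.

Recalling that $g=\omega-h$, we deduce from \eqref{eq:h} and \eqref{eq:omega}
that
\begin{align*}
\int_3^9g(t)\,dt&\le0.5644+5\cdot0.5621-2.657<0.718,\\
\int_3^9\frac{g(t)}{t}\,dt&\le0.5644\log\frac43+0.5621\log\frac94
-\frac29-\log\frac43<0.109.
\end{align*}
Finally,
\[
\frac{100(t+1)}{41t-9}\le2.413+\frac{3.29}{t}\qquad(3\le t\le9),
\]
because this holds at both endpoints and the left side is a convex function of
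$1/t$. Since $g\ge0$, we conclude that
\[
\mathcal I\le2.413\cdot0.718+3.29\cdot0.109<2.092.
\]
Hence $\Sigma_1-\Sigma_2\gg\delta x/\log x$ for all large $q$. Each such $q$
gives a solution of \eqref{eq:main} with $p\sim x$ and $\Omega(n)\le3$, and
Theorem~\ref{th:main} follows.\qed

\end{document}
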